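\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\normal}{\unlhd}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Qd}{\operatorname{Qd}}
\newcommand{\Ltwo}[1]{\operatorname{L}_{2}(#1)}
\newcommand{\Uthree}[1]{\operatorname{U}_{3}(#1)}
\newcommand{\Fp}{\mathbb{F}_{p}}

\theoremstyle{plain}
\newtheorem{bigTheorem}{Theorem}
\newtheorem{bigCorollary}[bigTheorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Primitive pairs and a characteristic subgroup]
{Primitive pairs and a characteristic subgroup for coprime action}
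\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavell proved that two groups of characteristic $p$ with the same subgroup
$O_p(\,\cdot\,;R)$ never form a weak primitive pair. He conjectured that some
nontrivial characteristic subgroup of $O_p(G;R)$ is always normal in $G$.
This is known for $p>3$. For $p=2$ and $p=3$ we construct a characteristic
subgroup that is always normalized by $F^*(G/O_p(G))$, and is normal in $G$
whenever $O_p(G;R)$ is a Sylow subgroup of a normal subgroup. Sections
isomorphic to $\Qd(p)$ are allowed. We also replace the equality in Flavell's
theorem by two containments and admit arbitrary operator groups.
The conjecture in full remains open.
\end{abstract}

\maketitle

\section{Introduction}

This article strengthens the main theorem of Flavell's paper \cite{FK} and
proves part of the conjecture made there. All groups are finite, and the
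Classification of the Finite Simple Groups is assumed. We begin with the
terminology of \cite{Fp,FK}.

\begin{Definition}
A group $M$ has \emph{characteristic $p$} if $C_M(O_p(M))\le O_p(M)$.
\end{Definition}

\begin{Definition}
Two distinct nontrivial subgroups $M_1,M_2$ of a group form a \emph{weak
primitive pair of characteristic $p$} if, for $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item $M_i$ has characteristic $p$ and $O_p(M_i)\le M_1\cap M_2$;
\item $N_{M_j}(K)=M_1\cap M_2$ for each nontrivial characteristic subgroup $K$
      of $M_i$ that lies in $M_1\cap M_2$.
\end{itemize}
\end{Definition}

\begin{Definition}
If $R$ acts coprimely on $G$, then $O_p(G;R)$ denotes the largest
$RC_G(R)$-invariant $p$-subgroup of $G$. It equals the intersection of the
$R$-invariant Sylow $p$-subgroups.
\end{Definition}

Flavell's theorem states that no weak primitive pair of characteristic $p$
satisfies $O_p(M_1;R_1)=O_p(M_2;R_2)$ with $R_1$ and $R_2$ elementary abelian.
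He proposed the following statement, which needs no primitivity.

\begin{Conjecture}[\cite{FK}]
Every $p$-group $P\ne1$ has a nontrivial characteristic subgroup that is normal
in every group $G$ of characteristic $p$ for which $P=O_p(G;R)$, with $R$ acting
coprimely on $G$.
\end{Conjecture}

For $p>3$ this is proved in \cite{Fzj}, using Glauberman's subgroup
$K^\infty(P)$. The same subgroup serves for $p=3$ if $G$ does not involve
$\Qd(3)$; see \cite[Corollary~D]{Fnotes}. Here $\Qd(p)$ is the semidirect
product of $\operatorname{SL}_2(p)$ with its natural module. We therefore assume
throughout that
\[
p\in\{2,3\}.
\]
The subgroup $W(P)$ below is defined in \S\ref{prel}. It is an elementary
abelian characteristic subgroup of $P$ and contains $\Omega_1(Z(P))$.

\begin{bigTheorem}\label{A}
Let $R$ act coprimely on a group $G$ of characteristic $p$, and put
$P=O_p(G;R)$.
\begin{enumerate}
\item[(a)] $W(P)$ is normal in the inverse image of $F^*(G/O_p(G))$.
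\item[(b)] If $P$ is a Sylow $p$-subgroup of a normal subgroup of $G$, then
           $W(P)\normal G$.
\item[(c)] If $C_G(Z(O_p(G)))=O_p(G)$, then $W(P)=W(O_p(G))\normal G$.
\end{enumerate}
\end{bigTheorem}

Part (b) applies whenever $G$ has a unique $R$-invariant Sylow $p$-subgroup,
for instance when $C_G(R)$ is a $p$-group. For amalgams we obtain at once the
following, in which primitivity plays no part.

\begin{bigCorollary}
Let $R_i$ act coprimely on a group $M_i$ of characteristic $p$, for $i=1,2$, and
suppose that $O_p(M_1;R_1)=O_p(M_2;R_2)\ne1$. Then the inverse images of the
groups $F^*(M_i/O_p(M_i))$ have a nontrivial common normal subgroup. So do $M_1$
and $M_2$, if each satisfies the hypothesis of Theorem~\ref{A}(b) or (c).
\end{bigCorollary}

When primitivity is retained, the equality can be relaxed.

\begin{bigTheorem}\label{B}
The following conditions cannot all hold.
\begin{itemize}
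\item $(M_1,M_2)$ is a weak primitive pair of characteristic $p$.
\item For each $i$, some group $R_i$ acts coprimely on $M_i$.
\item $O_p(M_1)\le O_p(M_2;R_2)$ and $O_p(M_2)\le O_p(M_1;R_1)$.
\end{itemize}
\end{bigTheorem}

The results closest to Theorem~\ref{A}(b) are those of Stellmacher \cite{St} and
of Flavell and Stellmacher \cite{FS}, which concern groups not involving
$\Qd(p)$. Our groups may involve $\Qd(p)$. An example is the subgroup
$(2^2)^5{:}(3^4{:}2)$ of $\operatorname{Sym}(4)^5$, with $R$ of order $5$
permuting the factors. The idea of taking the largest normal subgroup that admits
no action of a specified kind comes from Glauberman and Solomon \cite{GS} and
from \cite{FS}. The numerical function we use is that of Chermak and Delgado
\cite{CD}. The analysis of components in \S\ref{o} extends that of \cite{FK} to
arbitrary $R$. The proof of Theorem~\ref{B} follows Flavell's argument, which he
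credits to ideas of Meierfrankenfeld and Stellmacher; Lemma~\ref{o:4} is what
allows the weaker hypothesis. The main new work is Theorem~\ref{m:1}.

We do not prove the whole conjecture. Example~\ref{ex} shows that $W(P)$ is not
always normal in $G$, so a complete solution must use a different subgroup.

\section{Preliminaries}\label{prel}

Modules are finite right modules over $\Fp$, and a \emph{hyperplane} is a subgroup
of index $p$. We use the standard results on coprime action and the
$P\times Q$-Lemma as in \cite[Chapter~8]{KS}. In particular, if an elementary
abelian $p$-group $A$ acts on a $p'$-group $K$, then
\begin{equation}\label{gen}
[K,A]=\langle\,[C_K(A_0),A]\mid A_0\text{ a hyperplane of }A\,\rangle .
\end{equation}

\begin{Lemma}\label{prel:1}
Let $R$ act on a nonabelian simple group $S$, with $|R|$ coprime to $p|S|$. Let
$P\ne1$ be a $p$-subgroup of $\Aut(S)$ normalized by $R$ and by $C_S(R)$.
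\begin{enumerate}
\item[(a)] $P$ is the unique $R$-invariant Sylow $p$-subgroup of $S$. For some
$n>1$ coprime to $6$, one line of the following table applies.
\[
\begin{array}{c|ccc}
p&S&C_S(R)&P\\ \hline
2&\Ltwo{3^n}&2^2{:}3&2^2\\
3&\Ltwo{2^n}&3{:}2&3\\
3&\Uthree{2^n}&3^2{:}Q_8&3^2
\end{array}
\]
\item[(b)] If $1\ne x\in P$, there is $g\in S$ such that $|\langle x,x^g\rangle|$
has a prime divisor not dividing $|\GL_8(p)|$. For $p=3$ one can arrange that
$\langle x,x^g\rangle\cong\Ltwo{2^m}$ with $m\ge5$.
\item[(c)] Unless $S\cong\Ltwo{2^n}$, the $RP$-invariant $p'$-subgroups of $S$
generate $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). Put $C=C_S(R)$. If $C=S$ then $[P,S]\le P\cap S=1$, which is absurd. We now
use standard facts from \cite[\S\S2.2, 2.5, 7.1]{GLS}. The group $S$ is of Lie
type, say in characteristic $\ell$, and $R$ induces a cyclic group
$\langle\rho\rangle$ of field automorphisms, say of order $n$. Moreover $C$ is the
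group of the same type over the fixed field, and
$C_{\Aut(S)}(C)=\langle\rho\rangle$. Hence $1\ne[P,C]\le P\cap S$.

The group $P\cap S$ lies in every $R$-invariant Sylow $p$-subgroup of $S$. Since
$\rho$ normalizes two opposite Sylow $\ell$-subgroups, $p\ne\ell$. Now $n$ is odd
and coprime to $p$, and $p\le3$, so the order formulas give $|S|_p=|C|_p$. Thus
$P\cap S\le O_p(C)$. Either $F^*(C)$ is simple, or $C$ is $\Ltwo2$, $\Ltwo3$,
$\Uthree2$ or $\operatorname{Sz}(2)$. So $p$, $S$ and $C$ are as in the table, and
$P\cap S=O_p(C)\in\Syl_p(S)$. Finally, $P$ acts faithfully on $C$ and trivially on
$C/O_p(C)$. Inspection of $\Aut(C)$, which is $\operatorname{Sym}(3)$,
$\operatorname{Sym}(4)$ or $3^2{:}\GL_2(3)$, gives $P=O_p(C)$.

(b). For $p=2$, the involution $x$ inverts an element of prime order $s$ dividing
$(3^n-1)/2$, and $3$ has odd order modulo $s$. But $3$ has even order modulo each
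of $5,7,17,31,127$, which are the prime divisors of $|\GL_8(2)|$ exceeding $3$.

For $p=3$, all nonidentity elements of $P$ are conjugate in $C$, so $x$ lies in a
subgroup $\Ltwo{2^n}$. By Dickson's list of subgroups, $x$ and a conjugate not
commuting with it generate $\Ltwo{2^m}$, where $1<m\mid n$. Modulo a prime divisor
of $2^m-1$, the order of $2$ is coprime to $6$. The prime divisors of $|\GL_8(3)|$
exceeding $3$ are $5,7,11,13,41,1093$, and modulo these the order of $2$ is
$4,3,10,12,20,364$.

(c). For $1\ne y\in P$ let $T_y=O_{p'}(C_S(y))$. This subgroup is $RP$-invariant
and $C_S(y)=T_yP$. By the lists of maximal subgroups \cite[\S6.5]{GLS}, the only
maximal subgroup of $S$ containing $C_S(y)$ is $N_S(\langle y\rangle)$, and it
varies with $\langle y\rangle$. So the group $S_0$ generated by the $T_y$
satisfies $S_0P=S$. Then $S_0\normal S$, whence $S_0=S$.
\end{proof}

We quote two further results. The first is a special case of Flavell's theorem on
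nearly quadratic $2F$-offenders. (A subgroup of order $p$ that violated it would
have $\dim[V,A]\le2$, and so would act nearly quadratically.)

\begin{Theorem}[{\cite[Theorem~B]{Fp}}]\label{prel:2}
Let $R$ act coprimely on a $p$-solvable group $G$ with $O_p(G)=1$, and let $V$ be
an $RG$-module on which $G$ is faithful. Let $1\ne A\le O_p(G;R)$, and suppose
that $[V,A,A]=0$ or $|A|=p$. Then $|V/C_V(A)|>|A|^2$.
\end{Theorem}

\begin{Theorem}[\cite{Is}]\label{prel:3}
Let $H$ be a normal Hall subgroup of $X$. Over any field, every $X$-invariant
irreducible representation of $H$ extends to $X$.
\end{Theorem}

For a $p$-group $A$ acting on an elementary abelian $p$-group $V$, write
\[
\delta_V(A)=\log_p|V/C_V(A)|-\log_p|A/C_A(V)|.
\]

\begin{Definition}
$A$ is a \emph{near offender} on $V$ if $A/C_A(V)$ is nontrivial and elementary
abelian, and $\delta_V(A)\le1$. We call $V$ \emph{good} for a $p$-group $X$ acting
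on it if $X$ contains no near offender on $V$.
\end{Definition}

\begin{Lemma}\label{prel:4}
\begin{enumerate}
\item[(a)] If $V_0\le V$ is $A$-invariant and $B=C_A(V_0)$, then
\[
\delta_V(A)\ge\delta_{V_0}(A)+\delta_V(B),
\]
with equality only if $C_V(B)=V_0C_V(A)$.
\item[(b)] A sum of submodules that are good for $X$ is good for $X$.
\item[(c)] A $p$-group $P$ has a unique largest elementary abelian normal subgroup
that is good for $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), use $|V/C_V(A)|=|V/C_V(B)|\,|C_V(B)/C_V(A)|$ and $V_0C_V(A)\le C_V(B)$.
Part (b) follows from (a) by induction on $|A|$. If $V_1$ and $V_2$ are elementary
abelian normal subgroups of $P$, then $\delta_{V_1}(V_2)+\delta_{V_2}(V_1)=0$. If
both are good they therefore commute, and (c) follows from (b).
\end{proof}

We denote the subgroup in (c) by $W(P)$. Clearly $\Omega_1(Z(P))\le W(P)$. Also
$W(P)\le W(Q)$ whenever $W(P)\le Q\le P$.

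\section{The subgroups $O_p(G;R)$}\label{o}

In this section $R$ acts coprimely on $G$, and $P$ is an $RC_G(R)$-invariant
$p$-subgroup of $G$. This hypothesis passes to quotients by $R$-invariant normal
subgroups, and to $P\cap H\le H$ for any $R$-invariant subgroup $H$.

\begin{Lemma}\label{o:1}
Assume that $O_p(G)=1$. Let $E$ be a component of $G$ and put $S=E/Z(E)$. Then $P$
normalizes $E$. Either $[E,P]=1$, or Lemma~\ref{prel:1} applies to $N_R(E)$, $S$
and the image of $P$ in $\Aut(S)$.
\end{Lemma}

\begin{proof}
Work modulo $Z(E(G))$. For $c_0\in C_S(N_R(E))$, let $c$ be the product of the
elements $c_0^r$, with $r$ running over a right transversal to $N_R(E)$ in $R$.
Then $c\in C_G(R)$, and $c$ acts on $S$ as $c_0$ does. The group $C_S(N_R(E))$ is
either $S$ or a group of Lie type, so we may take $c_0$ to be a nontrivial
$p'$-element. Let $x\in P$. If $S^x$ were not $R$-conjugate to $S$, the element
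$[c,x]$ of $P$ would project onto $c_0^x$ in $S^x$, which is impossible.

So $P$ permutes the $R$-conjugates of $S$. Its orbits have equal length and the
number of conjugates is coprime to $p$, so $P$ fixes them all. Letting $c_0$ vary
shows that $C_S(N_R(E))$ normalizes the image of $P$ in $\Aut(S)$.
\end{proof}

\begin{Lemma}\label{o:2}
Assume that $O_p(G)=1$, and let $1\ne A\le P$ be elementary abelian. There are a
hyperplane $A_0$ of $A$ and $g\in C_G(A_0)$ such that $\langle A,A^g\rangle$ is
not a $p$-group.
\end{Lemma}

\begin{proof}
If $A$ acts nontrivially on some $A$-invariant $p'$-subgroup, apply \eqref{gen}.
Otherwise $A$ centralizes $F(G)$, and so acts nontrivially on a component $E$. By
Lemmas~\ref{o:1} and~\ref{prel:1}(c), $E/Z(E)\cong\Ltwo{2^n}$. Then $A_0=C_A(E)$
is a hyperplane, and Lemma~\ref{prel:1}(b) supplies $g\in E$.
\end{proof}

\begin{Theorem}\label{o:3}
Let $V$ be an $RG$-module, and let $N/C_G(V)=O_p(G/C_G(V))$.
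\begin{enumerate}
\item[(a)] Suppose that $A\le P$ and $A\not\le N$. If $[V,A,A]=0$ or
$|A/A\cap N|=p$, then $|V/C_V(A)|>|A/A\cap N|^2$.
\item[(b)] If $N=C_G(V)$, then $V$ is good for $P$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a). Replacing $V$ by the direct sum of its $RG$-composition factors does not
increase $|V/C_V(A)|$, and the kernel of $G$ on this sum is $N$. So we may assume
that $G$ is faithful and $O_p(G)=1$. Then $A$ is elementary abelian. Let $A$ be a
counterexample of least order.

Suppose that $A$ acts nontrivially on a component $E$, and put $B=C_A(E)$. By
Lemmas~\ref{o:1} and~\ref{prel:1}, $|A/B|\le p^2$. Take $x\in A\setminus B$. For
some $g\in E$ the group $L=\langle x,x^g\rangle$ contains an element $h$ of prime
order not dividing $|\GL_8(p)|$. Now $L$ centralizes $B$, so by the
$P\times Q$-Lemma $h$ is nontrivial on $U=C_V(B)$. Hence $\dim U/C_U(L)>8$, and
therefore
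\[
|C_V(B)/C_V(A)|\ge|U/C_U(x)|\ge p^5>|A/B|^2 .
\]
Minimality gives $|V/C_V(B)|\ge|B|^2$, so $A$ is not a counterexample.

Thus $A$ centralizes $E(G)$ and is faithful on $F(G)$. Put $G_0=PF(G)$ and
$U=C_V(O_p(G_0))$. The $P\times Q$-Lemma shows that $C_{G_0}(U)=O_p(G_0)$, and
this subgroup meets $A$ trivially. Theorem~\ref{prel:2}, applied to
$G_0/O_p(G_0)$ and $U$, gives a contradiction.

(b). We may assume that $G$ is faithful. Let $A\le P$ be a minimal near offender.
By (a), $|A|>p$. Take $A_0$ and $g$ from Lemma~\ref{o:2}. By the
$P\times Q$-Lemma, $\langle A,A^g\rangle$ acts nontrivially on $C_V(A_0)$, and
hence so does $A$. Then $\delta_V(A_0)\le\delta_V(A)$, contrary to minimality.
\end{proof}

\begin{Lemma}\label{o:4}
Assume that $G$ has characteristic $p$ and that $O_p(G)\le X\le P$. Then
$W(X)\le O_p(G)$.
\end{Lemma}

\begin{proof}
Put $Q=O_p(G)$ and $V=W(X)$, and suppose that $V\not\le Q$. Apply Lemma~\ref{o:2}
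to $VQ/Q$. We obtain a hyperplane $V_1$ of $V$ containing $V\cap Q$, and
$g\in N_G(V_1Q)$, such that $L=\langle V,V^g\rangle$ is not a $p$-group. Now
$V_1Q=V_1^gQ\le X\cap X^g$, so this group normalizes $V$, $V^g$, $V_1$ and
$V_1^g$. Both $V$ and $V^g$ are good for it.

Since $\delta_{V_1}(V_1^g)+\delta_{V_1^g}(V_1)=0$, we may assume by symmetry that
$\delta_{V_1}(V_1^g)\le0$. Then $\delta_V(V_1^g)\le1$, so $V_1^g$ centralizes $V$.
In particular $[V_1,V_1^g]=1$, and the same argument shows that $V_1$ centralizes
$V^g$. Consequently
\[
[Q,L]\le(Q\cap V)(Q\cap V^g)\le V_1V_1^g\le Z(L).
\]
The $p'$-elements of $L$ therefore centralize $Q$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{m}

\begin{Theorem}\label{m:1}
Let $R$ act coprimely on a group $G$ of characteristic $p$, and suppose that
$P\in\Syl_p(G)$ is $RC_G(R)$-invariant. Then $W(P)\normal G$.
\end{Theorem}

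\begin{proof}
Let $G$ be a counterexample of least order. Put
\[
V=W(P),\qquad M=N_G(V),\qquad Q=O_p(G),\qquad K/Q=O_{p'}(G/Q).
\]
Every proper $R$-invariant subgroup containing $P$ lies in $M$. If $N\normal G$ is
$R$-invariant, then $G=N\,N_G(P\cap N)$, so $PN$ and $N_G(P\cap N)$ are not both
proper. That is,
\begin{equation}\label{min}
P\cap N\le Q\quad\text{or}\quad G=PN .
\end{equation}

\begin{Claim}\label{c1}
One of the following holds.
\begin{enumerate}
\item[(I)] $G=PK$, $K\cap M\normal G$, and $K/K\cap M$ is an abelian $p'$-group.
\item[(II)] $p=3$, $K\le M$, and $G=PN$, where $N/K$ is a normal subgroup of $G/K$
that is a direct product of groups $\Ltwo{2^n}$ permuted transitively by $R$.
Moreover $O_p(G/K)=1$ and $C_P(N/K)=Q$.
\end{enumerate}
\end{Claim}

\begin{proof}
Suppose that $G=PK$. For each prime, $K/Q$ has an $RP$-invariant Sylow subgroup.
Minimality forces $K/Q$ to have prime power order, and also forces
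$\Phi(K/Q)\le M/Q$. This gives (I).

Otherwise $K\le M$, and $O_p(G/K)=1$ by \eqref{min}. Let $N/K$ be a minimal
$R$-invariant normal subgroup of $G/K$. It is a direct product of nonabelian
simple groups of order divisible by $p$. Hence $G=PN$ and $C_P(N/K)=Q$. By
Lemma~\ref{o:1}, $P$ normalizes each factor $S$, so $R$ permutes the factors
transitively. If $T$ is an $N_R(S)P$-invariant $p'$-subgroup of $S$, then
$\langle T^R\rangle$ is an $RP$-invariant $p'$-group, and so lies in $M/K$. As
$M\ne G$, Lemma~\ref{prel:1}(c) gives (II).
\end{proof}

By Lemma~\ref{o:4}, $V\le W(Q)$. Hence $U=\langle V^G\rangle$ is elementary
abelian, and it is good for $Q$ by Lemma~\ref{prel:4}(b). Since $U>V$, it is not
good for $P$. Since $G\ne PC_G(U)$, it follows from \eqref{min} that $C_G(U)\le K$
and that $Q$ maps onto $O_p(G/C_G(U))$.

We now factor out $C_G(U)$, keep the same letters for the images, and write $U$
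additively. So $G$ is faithful on $U$ and $Q=O_p(G)$, while \eqref{min} and
Claim~\ref{c1} remain true. By Sylow's Theorem, each conjugate of $V$ is good for
every $p$-subgroup that normalizes it. Write $\delta=\delta_U$. Let $\mathcal M$
be the set of minimal near offenders on $U$ contained in $P$, and put
$J=\langle\mathcal M\rangle$.

\begin{Claim}\label{c2}
Let $A\in\mathcal M$ and let $A_0$ be a hyperplane of $A$.
\begin{enumerate}
\item[(a)] $A\not\le Q$, $\delta(A_0)=2$ and $C_U(A_0)=C_U(A)$.
\item[(b)] If $A$ normalizes $V^h$, then it centralizes $V^h$. In particular
$[V,J]=0$.
\item[(c)] If $A_0$ normalizes $V^h$ and $A$ does not, then $U=V^h+C_U(A)$ and
$[U,A_0]\le V^h$.
\end{enumerate}
\end{Claim}

\begin{proof}
As $U$ is good for $Q$, we have $A\not\le Q$. Theorem~\ref{o:3}(a) then gives
$|A|>p$. By minimality, $\delta(B)\ge2$ whenever $1<B<A$. Now (a) follows from
\[
2\le\delta(A_0)=\delta(A)+1-\dim C_U(A_0)/C_U(A).
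\]
If (b) failed, Lemma~\ref{prel:4}(a) would give
$\delta(A)\ge2+\delta(C_A(V^h))\ge2$.

In (c), $A_0$ is nontrivial on $V^h$ by (a). With $B=C_{A_0}(V^h)$ we get
\[
2=\delta(A_0)\ge\delta_{V^h}(A_0)+\delta(B)\ge2+\delta(B).
\]
So $B=1$ and equality holds in Lemma~\ref{prel:4}(a), which proves (c).
\end{proof}

\begin{Claim}\label{c3}
There are $A\in\mathcal M$, a hyperplane $A_0$ of $A$, and $g\in N_G(A_0Q)$ such
that $A$ does not normalize $V^g$.
\end{Claim}

\begin{proof}
Otherwise Claim~\ref{c2}(b) shows that $[N_G(A_0Q),A]$ centralizes $V$ for all $A$
and $A_0$.

In case (I), \eqref{gen} gives $[K,J]Q\le C_G(V)Q$. The normal subgroup
$O^p([K,J]Q)$ of $G$ then centralizes $V$, hence $U$, and so it is trivial. Thus
$J\le C_P(K/Q)=Q$, a contradiction.

In case (II), take $A\in\mathcal M$ and a factor $S$ of $N/K$ that $A$ does not
centralize. Then $A_0=C_A(S)$ is a hyperplane. As $A_0Q\in\Syl_p(A_0K)$, the
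Frattini Argument shows that $N_G(A_0Q)$ covers $S$. So does $[N_G(A_0Q),A]$.
Since $M$ is $R$-invariant and contains $PK$, we obtain $M=G$, a contradiction.
\end{proof}

Fix such $A$, $A_0$ and $g$. Choose $x\in A\setminus A_0$, and put
\[
C=C_U(A),\qquad D=[U,A_0].
\]
Since $A_0\le(A_0Q)^g\le P^g$, Claim~\ref{c2}(c) gives $U=V^g+C$ and $D\le V^g$.

\begin{Claim}\label{c4}
$A_0\le Q$, $[D,A]=0$ and $[U,A,A]=0$.
\end{Claim}

\begin{proof}
The group $A_0Q=A_0^gQ$ centralizes the images of both $C$ and $V^g$ in $U/[U,Q]$.
So $A_0$ lies in $N_0=C_G(U/[U,Q])$. If $G=PN_0$, then $U=V+[U,Q]$, and so $U=V$,
which is false. Thus $A_0\le Q$ by \eqref{min}.

We have $A\le N_G(D)$ and $J^g\le C_G(D)$. A Sylow $p$-subgroup of $N_G(D)$
containing $A$ contains a conjugate $J_1$ of $J$ with $J_1\le C_G(D)$. The minimal
near offenders in any Sylow $p$-subgroup of $G$ generate a conjugate of $J$.
Comparing orders, we find that $A\le J_1$. Hence $[U,A_0,A]=0$. As $A$ is abelian,
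$[U,A]\le C_U(A_0)=C$.
\end{proof}

\begin{Claim}\label{c5}
Case (I) holds, and $D$ lies in every conjugate of $V$.
\end{Claim}

\begin{proof}
Note that $x\notin Q$. In case (II), Lemma~\ref{prel:1}(b) gives $h\in G$ such
that $\langle x,x^h\rangle$ has a composition factor $\Ltwo{2^m}$ with $m\ge5$.
But $x$ and $x^h$ are quadratic on $U$, so over $\overline{\mathbb F}_3$ the
irreducible constituents of $\langle x,x^h\rangle$ have dimension at most $2$; see
the proof of \cite[Theorem~3.8.1]{Gor}. Thus $\Ltwo{2^m}$ is a section of a finite
subgroup of $\operatorname{SL}_2(\overline{\mathbb F}_3)$. The Sylow $2$-subgroups
of such a group are cyclic or quaternion, a contradiction.

So (I) holds. The abelian group $\widetilde K=K/K\cap M$ permutes the conjugates
of $V$ regularly. For $k\in K$, the element $x$ normalizes $V^k$ exactly when it
fixes $\tilde k$. In particular $[\widetilde K,x]\ne1$.

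If $x$ moves $\tilde k$, then $D\le V^k$ by Claim~\ref{c2}(c), because $A_0\le Q$.
In that case $x^k$ centralizes $D$, and so $[x,k]\in C_K(D)$. Hence there is
$l\in C_K(D)$ with $1\ne\tilde l\in[\widetilde K,x]$. If $x$ fixes $\tilde k$,
then it moves $\tilde k\tilde l$. So $D\le V^{kl}$, and conjugating by $l^{-1}$
gives $D\le V^k$.
\end{proof}

Let $Z$ be the intersection of the conjugates of $V$, and put $H=C_G(Z)$. Then $H$
is an $R$-invariant normal subgroup containing $A$. As $x\notin O_p(H)$, there is
an $H$-composition factor $X$ of $U$ on which $x$ is nontrivial.

\begin{Claim}\label{c6}
$\dim[X,x]\le2$, and $x$ is trivial on every $H$-composition factor of $U$ that is
not isomorphic to $X$.
\end{Claim}

\begin{proof}
We work in $\End(U)$, composing from left to right. Let $\Lambda$ be the span of
$H$, and put
\[
\mathcal B=\{\,b-1\mid b\in Q,\ [U,b]\le Z,\ [Z,b]=0\,\}.
\]
The product of any two members of $\mathcal B$ is zero. So $\mathcal B$ is a
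subspace, and $1+\mathcal B$ is an elementary abelian normal subgroup of $G$. For
$h\in H$ and $\beta\in\mathcal B$ we have $h\beta=h\beta h^{-1}\in\mathcal B$.
Therefore $\Lambda\mathcal B\subseteq\mathcal B$.

For a subspace $\mathcal X$ of $\mathcal B$, the number $\delta(1+\mathcal X)$ is
the codimension of the common kernel of $\mathcal X$ minus $\dim\mathcal X$. It is
at least $2$ unless $\mathcal X=0$, because $U$ is good for $Q$. By
Claims~\ref{c4} and~\ref{c5}, $\mathcal A=A_0-1$ is a subspace of $\mathcal B$. Its
common kernel is $C$, and $\delta(1+\mathcal A)=2$. It follows that $\mathcal A$
consists of all members of $\mathcal B$ that vanish on $C$. The right ideal
$I=(x-1)\Lambda$ annihilates $C$, so
\[
I\mathcal A\subseteq\mathcal A .
\]

Put $\mathbb K=\End_H(X)$. Then $\End_{\mathbb K}(X)$ is a simple factor of
$\Lambda/\operatorname{rad}\Lambda$, and the image of $I$ meets it in a nonzero
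right ideal. That right ideal contains an idempotent $\bar e$ of rank one over
$\mathbb K$. A suitable power of a preimage of $\bar e$ in $I$ is an idempotent
$e\in I$ that lifts $\bar e$. We have
\[
\mathcal A=e\mathcal A\oplus(1-e)\mathcal A,\qquad
U=Ue\oplus U(1-e),\qquad C\le U(1-e).
\]
The common kernels of $e\mathcal A$ and $(1-e)\mathcal A$ are $U(1-e)$ and
$Ue\oplus C$ respectively. Hence
\[
\delta(1+e\mathcal A)+\delta(1+(1-e)\mathcal A)=2 .
\]
Since $Ue\ne0$, we have $e\mathcal A\ne0$. This forces $(1-e)\mathcal A=0$, and so
$U(1-e)=C$. In particular $x-1=e(x-1)$. Thus $x-1$ has rank one over $\mathbb K$
on $X$, and it vanishes on the composition factors not isomorphic to $X$.

The ring $e\Lambda e$ lies in $I$, and is local with residue field $\mathbb K$.
Both $Ue$ and $\mathcal A=e\mathcal A$ are modules for it, so their dimensions are
multiples of $|\mathbb K:\Fp|$. These dimensions differ by $2$. Hence
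$\dim[X,x]=|\mathbb K:\Fp|\le2$.
\end{proof}

Let $R_X$ be the stabilizer in $R$ of the isomorphism type of $X$. Extend $X$ to
$R_XH$ by Theorem~\ref{prel:3}, and induce to obtain an $RH$-module $Y$. As an
$H$-module, $Y$ is the direct sum of the distinct $R$-conjugates of $X$, each
taken once. All of these are composition factors of $U$. By Claim~\ref{c6},
$1\le\dim[Y,x]\le2$. Since $O_p(H/C_H(Y))=1$ and $x\in P\cap H$, this contradicts
Theorem~\ref{o:3}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $Q=O_p(G)$. By Lemma~\ref{o:4}, $W(P)\le Q$.

(a). Let $\overline G=G/Q$, so that $\overline P=O_p(\overline G;R)$. A component
of $\overline G$ that centralizes $\overline P$ has an inverse image that
normalizes $P$, and hence $W(P)$. Let $E_1$ be the product of the remaining
components. It is $RC_{\overline G}(R)$-invariant. By Lemmas~\ref{o:1}
and~\ref{prel:1}(a) it has a unique $R$-invariant Sylow $p$-subgroup, which must
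then lie in $\overline P$. So $P$ is a Sylow $p$-subgroup of the inverse image of
$\overline PF(\overline G)E_1$. Apply Theorem~\ref{m:1} to that group.

(b). The group $G_0=\langle P^G\rangle$ is $R$-invariant and has characteristic
$p$. Moreover $P\in\Syl_p(G_0)$ and $G=G_0N_G(P)$. Apply Theorem~\ref{m:1} to
$G_0$.

(c). Put $Z=\Omega_1(Z(Q))$ and $U=W(Q)$. Coprime action gives $C_G(Z)=Q$, so $Z$
is good for $P$ by Theorem~\ref{o:3}(b). For $A\le P$ we have
$\delta_U(A)\ge\delta_Z(A)+\delta_U(A\cap Q)$. Hence $U$ is good for $P$, and so
$U\le W(P)\le W(Q)=U$.
\end{proof}

Like $K^\infty(P)$, our subgroup can be taken to contain its centralizer. Put
$W^*(1)=1$, and for $P\ne1$ define $W^*(P)$ recursively by
\[
W^*(P)/W(P)=W^*\bigl(C_P(W(P))/W(P)\bigr).
\]

\begin{Corollary}
$W^*(P)$ is characteristic in $P$ and contains its centralizer in $P$.
Theorem~\ref{A}(a) and (b) hold with $W^*$ in place of $W$.
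\end{Corollary}

\begin{proof}
The first sentence follows by induction. For the second, it suffices to prove
Theorem~\ref{m:1} for $W^*$. Put $V=W(P)$ and $H=C_G(V)\normal G$. By coprime
action $H/V$ has characteristic $p$, so by induction $H$ normalizes $W^*(P)$. So
does $N_G(C_P(V))$, and $G=HN_G(C_P(V))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume that the three conditions hold. Put $Q_i=O_p(M_i)$ and $X=Q_1Q_2$. Then
$X\normal M_1\cap M_2$, and $X\le O_p(M_i;R_i)$ for both $i$. Let $J(X)$ be
generated by the elementary abelian subgroups of $X$ of largest order. We show
that $J(X)=J(Q_2)$.

Let $Y=\langle\,\Omega_1(Z(T))\mid T\in\Syl_p(M_1)\,\rangle$. This is a
characteristic subgroup of $M_1$ contained in $Z(Q_1)$, and
$O_p(M_1/C_{M_1}(Y))=1$ by \cite[Lemma~2.2]{Fp}. Theorem~\ref{o:3}(b) shows that
$Y$ is good for $X$. Lemma~\ref{o:4}, applied in $M_2$, gives $Y\le Q_2$, and so
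$Y\le W(Q_2)$. Therefore $U=\langle Y^{\Aut(M_2)}\rangle$ is elementary abelian.

Let $N/C_{M_2}(U)=O_p(M_2/C_{M_2}(U))$, and choose $T\in\Syl_p(N)$ containing
$X\cap N$. Then $M_2=C_{M_2}(U)N_{M_2}(T)$. By weak primitivity
$C_{M_2}(U)\le M_1\cap M_2$, so this centralizer normalizes $X\cap N$. The normal
closure of $X\cap N$ in $M_2$ thus lies in $T$, whence $X\cap N=Q_2$.

Suppose that $[U,J(X)]\ne1$. By Thompson's Replacement Theorem
\cite[Theorem~2.4]{Fp}, some elementary abelian subgroup $A\le X$ of largest order
acts nontrivially and quadratically on $U$. Its maximality gives
\begin{equation}\label{off}
|U/C_U(A)|\le|A/C_A(U)|.
\end{equation}
Put $B=A\cap Q_2$. Theorem~\ref{o:3}(a), applied in $M_2$, gives
\[
|U/C_U(A)|\ge|A/B|^2,
\]
with strict inequality if $A\ne B$. Applied in $M_1$, it gives
$|Y/C_Y(B_1)|>|B_1/C_{B_1}(Y)|^2$ for every $B_1\le Q_2$ that is nontrivial and
quadratic on $Y$. The same holds for each $\Aut(M_2)$-conjugate of $Y$. Passing
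through these conjugates one at a time, as in Lemma~\ref{prel:4}, we obtain
\[
|U/C_U(A)|\ge|U/C_U(B)|\ge|B/C_A(U)|^2,
\]
and the last inequality is strict if $B\ne C_A(U)$. Multiplying the two bounds
contradicts \eqref{off}.

Hence $J(X)\le X\cap N=Q_2$, and so $J(X)=J(Q_2)$. By symmetry $J(X)=J(Q_1)$. This
nontrivial subgroup is characteristic in both $M_1$ and $M_2$. Weak primitivity
now gives $M_1=M_1\cap M_2=M_2$, a contradiction.
\end{proof}

We close by showing that some hypothesis is needed in Theorem~\ref{A}(b) and (c).

\begin{Example}\label{ex}
Let $p=2$. Write the Frobenius group of order $42$ as $L(\langle x\rangle\times R)$,
with $|L|=7$, $|x|=2$ and $|R|=3$. Its faithful $6$-dimensional module and the
dual module give an action on an extraspecial group $E$ of order $2^{13}$. Let
$Z(E)=\langle z\rangle$. Extend the action to $Q_0=E\times\langle u\rangle$, where
$u$ is an involution, by setting $[u,LR]=1$ and $u^x=uz$. Put
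$G_0=Q_0L\langle x\rangle$ and $G=G_0\wr C_7$. Let $R$ act on each coordinate as
it does on $G_0$, while permuting the coordinates by $i\mapsto2i$. Then $G$ has
characteristic $2$. The centralizer $C_G(R)$ projects onto $G_0$ in every
coordinate other than $0$, and so
\[
P=O_2(G;R)=Q_0\langle x\rangle\times Q_0^{\,6}.
\]

Suppose that $W(P)\normal G$. The copy of $u$ in coordinate $1$ is central in $P$,
so $W(P)$ also contains the copy in coordinate $0$. Thus $x$ is nontrivial on
$W(P)$, and goodness gives $|[W(P),x]|\ge8$. The projection of $W(P)\le Q_0^{\,7}$
to coordinate $0$ is therefore not contained in $Z(Q_0)$. Hence some element of
$E$ induces a transvection on $W(P)$, contrary to goodness. This example concerns
only the subgroup $W(P)$; it does not refute the conjecture.
\end{Example}

\end{document}
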